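# A short proof of the Babadjian–Millot homogenization theorem for manifold-valued BV maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babadjian and Millot identified the Γ-limit of periodic integral functionals with linear growth on maps into a compact connected manifold. We give a direct proof that uses only textbook facts about BV functions and the Morse covering theorem. On the boundary of a suitable small box, a BV map is close either to an affine map or to a pure jump, and these are the boundary data of the two cell problems. One covering by such boxes gives both Γ-inequalities, and the bulk and Cantor parts are treated together.

## 1. The theorem and what is new

Let $\Omega\subset\mathbb R^N$ be bounded and open, and let $M\subset\mathbb R^d$ be a compact connected smooth submanifold without boundary. Write $T_s$ for its tangent space at $s$, and $T_s^N$ for the $d\times N$ matrices with columns in $T_s$.

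Let $f:\mathbb R^N\times\mathbb R^{d\times N}\to[0,\infty)$ be a Carathéodory function, and put $f^\infty(y,\xi)=\limsup_{t\to\infty}f(y,t\xi)/t$. The hypotheses of [BM1] are the following, for a.e. $y$ and all $\xi,\xi'$.

- **(H1)** $f(\cdot,\xi)$ is $\mathbb Z^N$-periodic.
- **(H2)** $\alpha|\xi|\le f(y,\xi)\le\beta(1+|\xi|)$, where $\alpha>0$.
- **(H3)** $|f(y,\xi)-f(y,\xi')|\le L|\xi-\xi'|$.
- **(H4)** $|f(y,\xi)-f^\infty(y,\xi)|\le C(1+|\xi|^{1-q})$ for some $q\in(0,1)$.

We use (H4) only through the following consequence of Young's inequality.

- **(H4′)** For every $\eta>0$ there is $C_\eta$ such that $|f(y,\xi)-f^\infty(y,\xi)|\le\eta|\xi|+C_\eta$.

For $s\in M$ and $\xi\in T_s^N$, set
$$
H_s(\xi)=\lim_{t\to\infty}\frac1{t^N}\inf\Big\{\int_{(0,t)^N}f(y,\xi+\nabla\varphi)\,dy:\ \varphi\in W_0^{1,\infty}((0,t)^N;T_s)\Big\}\tag{1}
$$
and $H_s^\infty(\xi)=\limsup_{t\to\infty}H_s(t\xi)/t$. These are the densities $Tf_{\rm hom}(s,\xi)$ and $Tf^\infty_{\rm hom}(s,\xi)$ of [BM1].

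Let $a,b\in M$ and $\nu\in\mathbb S^{N-1}$. Let $Q_\nu$ be an open unit cube centred at $0$ with two faces orthogonal to $\nu$. Let $j(y)=a$ if $y\cdot\nu>0$, and $j(y)=b$ otherwise. Set
$$
\vartheta(a,b,\nu)=\lim_{t\to\infty}\frac1{t^{N-1}}\inf\Big\{\int_{tQ_\nu}f^\infty(y,\nabla w)\,dy:\ w\in W^{1,1}(tQ_\nu;M),\ w=j\text{ on }\partial(tQ_\nu)\Big\}.\tag{2}
$$

Define $\mathcal F_\varepsilon(u)=\int_\Omega f(x/\varepsilon,\nabla u)\,dx$ for $u\in W^{1,1}(\Omega;M)$, and
$$
\mathcal F_{\rm hom}(u)=\int_\Omega H_u(\nabla u)\,dx+\int_{S_u}\vartheta(u^+,u^-,\nu_u)\,d\mathcal H^{N-1}+\int_\Omega H^\infty_{\tilde u}\Big(\frac{dD^cu}{d|D^cu|}\Big)\,d|D^cu|\tag{3}
$$
for $u\in BV(\Omega;M)$. Both functionals are $+\infty$ elsewhere in $L^1(\Omega;\mathbb R^d)$.

**Theorem.** *Assume (H1)–(H3) and (H4′). The limits (1) and (2) exist, the second is independent of the choice of $Q_\nu$, and the densities in (3) are Borel. As $\varepsilon\to0$, the functionals $\mathcal F_\varepsilon$ Γ-converge to $\mathcal F_{\rm hom}$ in $L^1(\Omega;\mathbb R^d)$.*

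### Previous work

Under (H4), this is the main theorem of Babadjian and Millot [BM1]. Theirs is the only proof I know of, and the recent thin-film version [LTZ] follows the same scheme. It first shows that a subsequential Γ-limit is a measure, and then estimates its parts separately. It relies on:

- the homogenization theorem in $W^{1,1}(\Omega;M)$ from the companion paper [BM2];
- an extension to general manifolds of the BV relaxation theorem of [AEL];
- the density theorems of Bethuel and Zheng [B, BZ] and the Hardt–Lin retraction [HL];
- integral representation on partitions [AB] and piecewise constant approximation [AMT];
- Alberti's rank-one theorem [A] and the Cantor-part analysis of Fonseca and Müller [FM].

For unconstrained maps there is also the global method of Bouchitté, Fonseca and Mascarenhas [BFM]; see also [CDSZ].

### What is new

The contribution is the proof, which uses none of the results just listed. It also needs no compactness theorem for Γ-convergence, no measure property of the Γ-limit, and no quasiconvexity. It rests on two facts.

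1. $M$-valued maps can be cut and pasted, at a cost proportional to the jumps created (Lemma 2).
2. At almost every non-jump point, whether bulk or Cantor, a BV map has almost affine boundary values on suitable boxes (Lemma 5).

The proof also weakens (H4) to (H4′). For example, $f(\xi)=|\xi|+|\xi|/\log(e+|\xi|)$ is now allowed.

Several ideas are borrowed, and each is proved here in the form needed. Lemma 1 is an explicit version of the averaged projection of [FF, HL]; a cubical construction also appears in [CO]. Section 4 uses subadditivity as in [Mü, BDV]. Comparing Dirichlet problems through their traces, using flat boxes, and pasting almost minimizers along a covering are ideas from [BFM]. Replacing Alberti's theorem by an elementary rigidity argument is due to Rindler [R].

## 2. Notation and standard facts

Constants $C$ depend only on $N,d,M,\alpha,\beta,L$. Constants $C_\eta$ may also depend on $\eta$ and $f$. A *box* is an open rectangular parallelepiped of any orientation; $C$ never depends on its shape. Boundary integrals are taken with respect to $\mathcal H^{N-1}$ and involve inner traces.

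For $w\in BV(U;\mathbb R^d)$ put
$$E_\varepsilon(w,U)=\int_Uf(x/\varepsilon,\nabla w)\,dx,$$
and define $E^\infty_\varepsilon$ in the same way from $f^\infty$. The function $f^\infty$ satisfies (H1)–(H3) and is positively $1$-homogeneous in $\xi$.

Besides compactness and the Poincaré inequality in $BV$, we use the following facts.

**(F1) Structure** [AFP, Chapter 3 and Theorem 2.56]. We have
$$Dw=\nabla w\,\mathcal L^N+D^sw,\qquad D^sw=D^cw+(w^+-w^-)\otimes\nu_w\,\mathcal H^{N-1}\llcorner J_w .$$
Off $S_w$, the map $w$ has an approximate limit $\tilde w$ in the $L^1$ sense. At points of $J_w\subset S_w$, its blow-ups converge in $L^1_{\rm loc}$ to a pure jump. The set $S_w\setminus J_w$ is null for $\mathcal H^{N-1}$ and for $|Dw|$.

The diffuse part $\tilde Dw=\nabla w\,\mathcal L^N+D^cw$ vanishes on sets of σ-finite $\mathcal H^{N-1}$ measure. Both $S_w$ and $\{x:\limsup_{r\to0}r^{1-N}|Dw|(B_r(x))>0\}$ are such sets. If $\Phi$ is $C^1$ and Lipschitz, then $\tilde D(\Phi\circ w)=D\Phi(\tilde w)\tilde Dw$.

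**(F2) Traces** [AFP, §3.8]. On a box $R$, the trace is the approximate limit from inside. It is continuous into $L^1(\partial R)$ under strict convergence, hence under norm convergence, in $BV(R)$. With $\mathbf n$ the outer normal,
$$D(w1_R)=Dw\llcorner R-w\otimes\mathbf n\,\mathcal H^{N-1}\llcorner\partial R .$$
Consequently,
$$
|Dw(R)|\le\int_{\partial R}|w|,\qquad \int_R|w|\le\operatorname{diam}R\,\Big(|Dw|(R)+\int_{\partial R}|w|\Big).\tag{4}
$$

**(F3) Slicing.** Let $R$ be a box centred at $0$, and let $w_k\in BV(R)$ with $\sum_k\|w_k\|_{L^1}<\infty$. Then $\int_{\partial(tR)}|w_k|\to0$ for a.e. $t\in(0,1)$. This is Fubini's theorem, since traces agree with pointwise values at Lebesgue points.

**(F4) Covering and differentiation** ([Mo]; [AFP, §5.5]; [ADM, Proposition 2.2]). Let $\lambda$ be a finite Borel measure on $\Omega$. Consider a family of closed boxes with uniformly bounded ratios of side lengths, such that $\lambda$-a.e. point is the centre of arbitrarily small members. Then countably many disjoint members cover $\lambda$-almost all of $\Omega$.

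Moreover, if $h\in L^1(\lambda)$, then $\lambda$-a.e. $x$ is a *Lebesgue point*: for every box $K$ centred at $0$,
$$\int_{x+rK}|h-h(x)|\,d\lambda=o\big(\lambda(x+rK)\big)\qquad(r\to0).$$

Finally, fix $\Pi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ that equals the nearest-point projection near $M$. For $s\in M$, the matrix $P_s=D\Pi(s)$ is the orthogonal projection onto $T_s$. If $w$ is an $M$-valued BV map, then $\tilde w$ and $w^\pm$ lie in the closed set $M$. The chain rule applied to $w=\Pi(w)$ gives
$$\tilde Dw=P_{\tilde w}\tilde Dw.\tag{5}$$

## 3. Cutting and pasting in $M$

**Lemma 1.** *There is $\delta>0$ such that $\Pi$ maps $\{\operatorname{dist}(\cdot,M)\le\delta\}$ into $M$ and the following holds. Let $U$ be bounded and open, let $v\in W^{1,1}(U;\mathbb R^d)$, and let $B=\{\operatorname{dist}(v,M)>\delta\}$. Then there is $w\in W^{1,1}(U;M)$ with*
$$w=\Pi(v)\ \text{ on }U\setminus B,\qquad\int_B|\nabla w|\le C\int_B|\nabla v|.$$

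*Proof.* If $d=1$, then $M$ is a point, so let $d\ge2$. After dilating $\mathbb R^d$, we may assume that $\Pi$ is the nearest-point projection within distance $2+2\sqrt d$ of $M$. We take $\delta=1$.

For $p\in[-1,1]^d$, consider the grid of cubes $c+[-1,1]^d$ with $c\in p+2\mathbb Z^d$. Let $G$ be the union of the cubes that meet $\{\operatorname{dist}(\cdot,M)\le2\}$. Let $G'$ be the union of $G$ and all edges of the grid.

*A map from $G'$ to $M$.* Put $\Psi=\Pi$ on $G$. Give $\Psi$ arbitrary values in $M$ at the remaining vertices. Since $M$ is connected, we can extend $\Psi$ to the remaining edges by constant-speed minimizing geodesics.

Then $\Psi$ is bounded, and is $C$-Lipschitz on each cube or edge of $G'$. Two disjoint such cells are at distance at least $2$. If $z,z'$ lie in cells that meet, the intersection contains a point lying coordinatewise between $z$ and $z'$. Hence $\Psi$ is $C$-Lipschitz on $G'$, uniformly in $p$. Extend it to a $C$-Lipschitz map $\mathbb R^d\to\mathbb R^d$.

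*Pushing points into $G'$.* For $z=c+y$ with $y\in[-1,1]^d$, let $\kappa(z)$ be the second smallest of $|y_1|,\dots,|y_d|$. Put $\chi(z)=\min\{1,(2-\operatorname{dist}(z,M))_+\}$ and, for $k\ge1$,
$$
\Theta_k(z)=c+\Big(\frac{y_i}{\max\{|y_i|,\ \kappa(z),\ \chi(z),\ 1/k\}}\Big)_{i=1}^d .
$$
This maps each cube into itself. It fixes coordinates $y_i=\pm1$, so the definitions agree on common faces. The denominators are $1$-Lipschitz and at least $|y_i|$. Thus, for $z,z'$ in a common cube,
$$
|\Theta_k(z)-\Theta_k(z')|\le\frac{2\sqrt d\,|z-z'|}{\max\{\kappa(z),1/k\}}.\tag{6}
$$

If $\operatorname{dist}(z,M)\le1$, then $\Theta_k(z)=z$. If $\kappa(z)\ge1/k$, then $\Theta_k(z)$ is independent of $k$ and lies in $G'$. Indeed, if $\chi(z)>0$, the cube of $z$ lies in $G$. If $\chi(z)=0$, at least $d-1$ of the quotients equal $\pm1$.

*Choice of the grid.* For fixed $z$, the mean of $1/\kappa(z)$ over $p$ is a constant depending only on $d$. It is finite because $1/\kappa\le\sum_{i<l}1/\max\{|y_i|,|y_l|\}$. By Fubini's theorem, we can choose $p$ such that
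$$\int_U\frac{1+|\nabla v|}{\kappa(v)}<\infty,\qquad\int_B\frac{|\nabla v|}{\kappa(v)}\le C\int_B|\nabla v|.$$

The maps $w_k=\Psi\circ\Theta_k\circ v$ belong to $W^{1,1}$ and satisfy $|w_k|\le C(1+|v|)$. Applying (6) along almost every coordinate line gives $|\nabla w_k|\le C|\nabla v|/\kappa(v)$. For $l\ge k$, the maps $w_l$ and $w_k$, and hence their gradients, agree a.e. on $\{\kappa(v)\ge1/k\}$. These sets exhaust almost all of $U$. By dominated convergence, $w_k$ converges in $W^{1,1}$, and the limit has the required properties. ∎

**Lemma 2.** *Let $Y$ be $M$ or a linear subspace of $\mathbb R^d$, and let $E$ be $E_\varepsilon$ or $E_\varepsilon^\infty$.*

**(a)** *If $U$ is bounded and open and $w\in BV(U;Y)$, there are $w_k\in W^{1,1}(U;Y)$ with $w_k\to w$ in $L^1$ and*
$$\limsup_kE(w_k,U)\le E(w,U)+C|D^sw|(U).$$
*If $U$ is a box, the $w_k$ have the same trace as $w$.*

**(b)** *If $R$ is a box and $w,g\in BV(R;Y)$, then*
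$$
\inf\{E(v,R):v\in W^{1,1}(R;Y),\ v=g\text{ on }\partial R\}\le E(w,R)+C|D^sw|(R)+C\int_{\partial R}|w-g|.
$$

*Proof.* (a) We begin with the usual Meyers–Serrin smoothing. Take a locally finite partition of unity $\phi_i\in C_c^\infty(U;[0,1])$. Given $k$, choose mollifiers $\omega_i$ such that $\omega_i*(\phi_iw)$ has compact support in $U$, and such that convolution with $\omega_i$ changes each of $\phi_iw$ and $\phi_i\nabla w+w\otimes\nabla\phi_i$ by at most $2^{-i}/k$ in $L^1$. Put
$$v_k=w+\sum_{i\ge1}\big(\omega_i*(\phi_iw)-\phi_iw\big).$$
The derivative of the $i$-th term is $\omega_i*(\phi_iD^sw)-\phi_iD^sw$ plus a function of $L^1$ norm at most $2^{-i}/k$. So the series converges in the $BV$ norm, $v_k\in W^{1,1}$, and
$$
\|v_k-w\|_{L^1}\le1/k,\qquad\|\nabla v_k-\nabla w\|_{L^1}\le|D^sw|(U)+1/k.
$$
The terms have compact support, so $v_k-w$ has zero trace if $U$ is a box. If $Y$ is linear, take $w_k=v_k$ and use (H3).

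If $Y=M$, apply Lemma 1 to $v_k$, obtaining $w_k$ and $B_k$. Then $|B_k|\to0$. Moreover $|w_k-w|\le C|v_k-w|$: off $B_k$ because $\Pi$ is Lipschitz, and on $B_k$ because $M$ is bounded and $|v_k-w|>\delta$. This gives $L^1$ convergence and equality of traces.

By (5), $\nabla w=D\Pi(w)\nabla w$. Splitting $U$ into $B_k$ and its complement, we get
$$
\|\nabla w_k-\nabla w\|_{L^1}\le C\|\nabla v_k-\nabla w\|_{L^1}+C\int_{B_k}|\nabla w|+\int_U|D\Pi(v_k)-D\Pi(w)|\,|\nabla w|.
$$
The last two terms tend to $0$ by dominated convergence. Now use (H3).

(b) Write $R_t$ for the concentric box scaled by $t<1$. Apply (a) to the map equal to $w$ in $R_t$ and to $g$ in $R\setminus R_t$. By (F2), the infimum is at most
$$E(w,R)+C|D^sw|(R)+C(\mathcal L^N+|Dg|)(R\setminus R_t)+C\int_{\partial R_t}|w-g|.$$
Let $t\uparrow1$. The third term tends to $0$. The last integral tends to $\int_{\partial R}|w-g|$, because the rescalings of $(w-g)|_{R_t}$ to $R$ converge strictly to $w-g$. ∎

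## 4. The two cell problems

Fix $s\in M$ and $\xi\in T_s^N$. For bounded open $U$, put
$$m_{s,\xi}(U)=\inf\Big\{\int_Uf(y,\xi+\nabla\varphi)\,dy:\ \varphi\in C_c^\infty(U;T_s)\Big\}.$$
By (H3) and density, one may equally use $W_0^{1,1}$ or $W_0^{1,\infty}$ test functions.

**Lemma 3.** *The limit (1) exists, and $t^{-N}m_{s,\xi}(tR)\to|R|H_s(\xi)$ as $t\to\infty$ for every box $R$. The function $H_s(\xi)$ is Borel in $(s,\xi)$, is $L$-Lipschitz in $\xi$, and is at most $\beta(1+|\xi|)$. The limsup defining $H_s^\infty$ is a limit.*

*Proof.* Write $m=m_{s,\xi}$ and $H=\inf_{k\in\mathbb N}k^{-N}m((0,k)^N)$. The function $m$ is invariant under integer translations. For finitely many disjoint open sets $U_i\subset U$,
$$m(U)\le\sum_im(U_i)+\beta(1+|\xi|)\,\Big|U\setminus\bigcup_iU_i\Big|.$$
Filling $tU$ with lattice cubes of side $k$ gives $\limsup_tt^{-N}m(tU)\le|U|H$ for every bounded open $U$.

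Conversely, choose $Q=(-l,l)^N\supset R$ with $l\in\mathbb N$. Then
$$t^N|Q|H\le m(\lceil t\rceil Q)\le m(tR)+m\big(t(Q\setminus\overline R)\big)+o(t^N).$$
The upper bound for $Q\setminus\overline R$ now gives $\liminf_tt^{-N}m(tR)\ge|R|H$. This proves the convergence, with $H_s(\xi)=H$.

The growth and Lipschitz bounds are inherited from $f$. Also, $H_s(\xi)$ is upper semicontinuous, being the infimum of the continuous functions
$$(s,\xi)\mapsto k^{-N}\int_{(0,k)^N}f(y,\xi+P_s\nabla\varphi)\,dy,\qquad k\in\mathbb N,\quad\varphi\in C_c^\infty((0,k)^N;\mathbb R^d).$$

Finally, let $\hat H_s$ be the density obtained from $f^\infty$; it is positively $1$-homogeneous. By (H4′), $|f-f^\infty|\le C\eta f^\infty+C_\eta$. Hence $|H_s-\hat H_s|\le C\eta\hat H_s+C_\eta$ for all small $\eta$, and so $H_s(t\xi)/t\to\hat H_s(\xi)$. ∎

Now fix $a,b,\nu$. A *$\nu$-cube* is an open cube $Q$ with two faces orthogonal to $\nu$ and with arbitrary centre $z$. Put $j_Q=j(\cdot-z)$ and
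$$m_{a,b,\nu}(Q)=\inf\{E_1^\infty(w,Q):\ w\in W^{1,1}(Q;M),\ w=j_Q\text{ on }\partial Q\}.$$

**Lemma 4.** *As $t\to\infty$, $t^{1-N}m_{a,b,\nu}(Q)$ converges to a limit $\vartheta(a,b,\nu)$, uniformly over all $\nu$-cubes $Q$ of side $t$. The function $\vartheta$ is Borel, and $\vartheta(a,b,\nu)\le C|a-b|$.*

*Proof.* Write $m=m_{a,b,\nu}$. Lemma 2(b) with $w=g=j_Q$ gives $m(Q)\le C|a-b|t^{N-1}$. We claim that any $\nu$-cubes $Q,Q'$ of sides $t\ge2\sqrt N$ and $t'$ satisfy
$$
\frac{m(Q')}{t'^{\,N-1}}\le\frac{m(Q)}{t^{N-1}}+C\Big(\frac1t+\frac t{t'}\Big).\tag{7}
$$

Let $\Sigma$ be the hyperplane on which $j_{Q'}$ jumps. Tile a slab around $\Sigma$ by one layer of cubes of side $t+2\sqrt N$, parallel to $Q$ and centred on $\Sigma$. Keep the tiles contained in $Q'$. Their number is $p\le(t'/t)^{N-1}$, and they cover $\Sigma\cap Q'$ up to area $Ct\,t'^{\,N-2}$. Each contains an integer translate $Q_i$ of $Q$ whose centre is within $\sqrt N/2$ of the centre of the tile.

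Take any competitor for $m(Q)$. Let $w$ equal its translate in each $Q_i$, and $j_{Q'}$ elsewhere in $Q'$. Within a kept tile, $w$ jumps only on $\Sigma\setminus Q_i$ and on the part of $\partial Q_i$ between $\Sigma$ and the jump hyperplane of $j_{Q_i}$. These sets have area at most $Ct^{N-2}$. Hence
$$|D^sw|(Q')\le C\big(p\,t^{N-2}+t\,t'^{\,N-2}\big),$$
and Lemma 2(b) gives (7).

In (7), let $t'\to\infty$ along any sequence of $\nu$-cubes, and then $t\to\infty$ along any other. This proves the uniform convergence. It also shows that $\vartheta(a,b,\nu)\le t^{1-N}m(Q)+C/t$.

For measurability, let $(a_k,b_k,\nu_k)\to(a,b,\nu)$, and choose orthogonal maps $O_k\to I$ with $O_k\nu=\nu_k$. If $w$ is a competitor for $m(Q)$, the gradients of $w\circ O_k^{-1}$, extended by zero, converge in $L^1$ to that of $w$. Lemma 2(b) on $O_kQ$ changes the boundary values from $a,b$ to $a_k,b_k$ at a cost tending to $0$. Hence
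$$\limsup_k\vartheta(a_k,b_k,\nu_k)\le t^{1-N}m(Q)+C/t.$$
Letting $t\to\infty$ shows that $\vartheta$ is upper semicontinuous. ∎

## 5. Good boxes

Throughout this section, fix $\eta\in(0,1)$, a map $u\in BV(\Omega;M)$, a sequence $\varepsilon_n\to0$, and maps $u_n\in W^{1,1}(\Omega;M)$ with $\sum_n\|u_n-u\|_{L^1}<\infty$. Write $E_n=E_{\varepsilon_n}$ and
$$\lambda=\mathcal L^N\llcorner\Omega+|Du|.$$
Let $\mu(B)$ be the right side of (3) with the integrals restricted to $B$. By Lemmas 3 and 4, $\mu$ is a measure and $\mu\le C\lambda$.

Call a box $R\Subset\Omega$ *regular* if $\lambda(\partial R)=0$ and $\int_{\partial R}|u_n-u|\to0$. By (F3), for any $x\in\Omega$ and any box $K$ centred at $0$, the box $x+rK$ is regular for almost every small $r$.

Let $\rho,A,h$ be the densities of $\mathcal L^N,Du,\mu$ with respect to $\lambda$. By (F1), (F4) and (5), $\lambda$-a.e. $x$ is a Lebesgue point of all three and is of one of the following two types.

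- **Jump point.** Here $x\in J_u$ and $|A(x)|=1$. With $(a,b,\nu)=(u^+,u^-,\nu_u)(x)$, we have $h(x)=\vartheta(a,b,\nu)/|a-b|$.
- **Diffuse point.** Here $x\notin S_u$ and $\lambda(B_r(x))=o(r^{N-1})$. With $s=\tilde u(x)$, we have $A(x)\in T_s^N$ and
$$h(x)=\lim_{\tau\to\rho(x),\ \tau>0}\tau H_s\big(A(x)/\tau\big).\tag{8}$$

By Lemma 3, formula (8) covers both the bulk part, where $\rho>0$ and $A=\rho\nabla u$, and the Cantor part, where $\rho=0$ and $A=dD^cu/d|D^cu|$.

**Lemma 5.** *At each such point $x$ there are homothetic regular boxes $R_k$, centred at $x$ and shrinking to $x$, with side ratios at most $1/\eta$, such that for large $k$*
$$\int_{\partial R_k}|u-g_k|+|\mu(R_k)-e_k|\le C\eta\,\lambda(R_k).\tag{9}$$
*The maps $g_k$ and numbers $e_k$ are as follows.*

- *At a jump point, $R_k$ is a $\nu$-cube of side $l_k$, $g_k=j_{R_k}$, and $e_k=l_k^{N-1}\vartheta(a,b,\nu)$. Moreover $|R_k|=o(\lambda(R_k))$.*
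- *At a diffuse point, $g_k$ is affine with gradient $\xi_k\in T_s^N$, and $e_k=|R_k|H_s(\xi_k)$. Moreover $\sup_{R_k}|g_k-s|\to0$.*

*Proof.* **Jump points.** The blow-ups $u(x+r\,\cdot)$ converge to $j$ in $L^1(Q_\nu)$. Apply (F3) along a sequence of radii with summable errors. This gives regular $\nu$-cubes with $\int_{\partial R_k}|u-g_k|=o(l_k^{N-1})$. By (4),
$$Du(R_k)=l_k^{N-1}\big((a-b)\otimes\nu+o(1)\big).$$
Since $|Du(R_k)|/\lambda(R_k)\to|A(x)|=1$, we get $\lambda(R_k)/l_k^{N-1}\to|a-b|>0$. Together with $\mu(R_k)/\lambda(R_k)\to h(x)$, this proves the assertions.

**Diffuse points.** Write $A=A(x)$. If $A$ has rank at most one, write $A=p\otimes\nu$ with $|\nu|=1$. Otherwise take any unit vector $\nu$. We use the flat box
$$K=\{y\in Q_\nu:\ |y\cdot\nu|<\eta/2\}.$$

*Step 1: blow-up.* There are $r_k\to0$ with
$$\lambda(x+2r_kK)\le2^{N+1}\lambda_k,\qquad\text{where }\lambda_k=\lambda(x+r_kK).$$
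Otherwise, iteration would give $\lambda(x+2^{-i}K)=O(2^{-i(N+1)})$, contradicting $\lambda\ge\mathcal L^N$.

Let $c_k$ be the mean of $u$ on $x+2r_kK$, and let $\tau_k=\lambda_k/r_k^{N-1}$. Then $c_k\to s$ and $\tau_k\to0$. On $2K$, define
$$V_k(y)=\frac{u(x+r_ky)-c_k}{\tau_k},\qquad\sigma_k(B)=\frac{\lambda(x+r_kB)}{\lambda_k}.$$
We have $|DV_k|(2K)\le\sigma_k(2K)\le2^{N+1}$. The Lebesgue point property gives $|DV_k-A\sigma_k|(2K)\to0$. Along a subsequence, $V_k\to V$ in $L^1(2K)$ with summable errors and $\sigma_k\overset{*}{\rightharpoonup}\sigma$. Thus
$$DV=A\sigma,\qquad|DV|(2K)\le2^{N+1}.$$
By (F3), we can fix $t\in(1,2)$ such that all the boxes $R_k=x+tr_kK$ are regular and $\int_{\partial(tK)}|V_k-V|\to0$.

*Step 2: there is an affine map $\ell$ with $\nabla\ell\in\mathbb RA$ and $\int_{\partial(tK)}|V-\ell|\le C\eta$.*

Suppose that $A$ has rank at least two. If $A_i$ is a nonzero row and $e\perp A_i$, then $\partial_eV^i=0$. Hence $A_i\,\partial_e\sigma=D\partial_eV^i=0$. Since $A$ has two independent rows, such vectors $e$ span $\mathbb R^N$. So $\sigma$ is a constant multiple of Lebesgue measure, and we take $\ell=V$.

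If $A=p\otimes\nu$, then $V(y)=c+\psi(y\cdot\nu)\,p$ with $\psi$ monotone. The cross-sections of $2K$ orthogonal to $\nu$ have area $2^{N-1}$, so the oscillation of $V$ is at most $4$. Let $\ell$ be the affine function of $y\cdot\nu$ that agrees with the trace of $V$ on the two faces of $tK$ orthogonal to $\nu$. On the other faces $|V-\ell|\le4$, and their total area is at most $C\eta$.

*Step 3: scaling back.* Define $g_k(x+r_ky)=c_k+\tau_k\ell(y)$. Then $\xi_k\in\mathbb RA\subset T_s^N$ and $\sup_{R_k}|g_k-s|\to0$. For large $k$,
$$\int_{\partial R_k}|u-g_k|=\lambda_k\int_{\partial(tK)}|V_k-\ell|\le C\eta\,\lambda(R_k).$$
By (4), this also bounds $\big||R_k|\xi_k-Du(R_k)\big|$.

Put $\rho_k=|R_k|/\lambda(R_k)$. Then $\rho_k\to\rho(x)$ and $|\rho_k\xi_k-A|\le C\eta+o(1)$. Since $H_s$ is $L$-Lipschitz,
$$\Big|\frac{e_k}{\lambda(R_k)}-\rho_kH_s(A/\rho_k)\Big|\le C\eta+o(1).$$
Both $\rho_kH_s(A/\rho_k)$ and $\mu(R_k)/\lambda(R_k)$ tend to $h(x)$, the first by (8). This proves (9). ∎

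**Proposition 6.** *For large $k$, the box $R=R_k$ of Lemma 5 has the following two properties.*

**(i)** $\displaystyle\liminf_nE_n(u_n,R)\ge\mu(R)-C\eta\lambda(R)$.

**(ii)** *There are $v_n\in W^{1,1}(R;M)$ with*
$$\limsup_nE_n(v_n,R)\le\mu(R)+C\eta\lambda(R),\qquad\limsup_n\int_{\partial R}|v_n-u|\le C\eta\lambda(R).$$

*Proof.* We drop the index $k$. By (9) and $\mu\le C\lambda$, it suffices to prove the energy bounds with $e$ in place of $\mu(R)$, and up to factors $1+C\eta$. By regularity and (9),
$$\limsup_n\int_{\partial R}|u_n-g|\le C\eta\lambda(R).\tag{10}$$

**Jump points.** By scaling and Lemma 4,
$$\inf\{E^\infty_{\varepsilon_n}(v,R):v\in W^{1,1}(R;M),\ v=g\text{ on }\partial R\}=\varepsilon_n^{N-1}m_{a,b,\nu}(R/\varepsilon_n)\longrightarrow e.$$
By (H2) and (H4′), we have $f\le(1+C\eta)f^\infty+C_\eta$ and $f^\infty\le(1+C\eta)f+C_\eta$. Also $C_\eta|R|\le\eta\lambda(R)$ for large $k$. So (i) follows from Lemma 2(b) with $w=u_n$, together with (10). For (ii), take almost minimizers of the displayed problems and use (9).

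**Diffuse points, (i).** We map $u_n$ into $T_s$ using a logarithmic cut-off. Since $\int_0^\eta dt/t=\infty$, there is a smooth $\zeta:[0,\infty)\to[0,1]$ with
$$\zeta=1\text{ on }[0,\eta'],\qquad\zeta=0\text{ on }[\eta,\infty),\qquad t|\zeta'(t)|\le\eta,$$
where $\eta'>0$ depends only on $\eta$. The map
$$\Phi(z)=\zeta(|z-s|)\,P_s(z-s)$$
is smooth, $2$-Lipschitz and $T_s$-valued. We claim that for $z\in M$ and $X\in T_z^N$,
$$f(y,D\Phi(z)X)\le(1+C\eta)f(y,X)+C_\eta|z-s|.\tag{11}$$

Write $\zeta=\zeta(|z-s|)$. Since $X=P_zX$, and $|P_s-P_z|\le C\eta$ wherever $\zeta\ne0$, we have $|D\Phi(z)X-\zeta X|\le C\eta|X|$. By (H2) and (H3), it therefore suffices to bound $f(y,\zeta X)$ by the right side of (11). This is trivial if $\zeta=1$. Otherwise $|z-s|>\eta'$. Using (H4′) twice, together with $f^\infty(y,\zeta X)\le f^\infty(y,X)$, we get
$$f(y,\zeta X)\le f(y,X)+2\eta|X|+2C_\eta\le(1+C\eta)f(y,X)+\frac{2C_\eta}{\eta'}|z-s|.$$
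This proves (11).

For large $k$ we have $|g-s|\le\eta'$ on $R$, so $\Phi(g)=P_s(g-s)$ is affine with gradient $\xi$. Apply Lemma 2(b), with $Y=T_s$, to the map $\Phi(u_n)$ and the boundary datum $\Phi(g)$. By (5) and (11),
$$\varepsilon_n^N\,m_{s,\xi}(R/\varepsilon_n)\le(1+C\eta)E_n(u_n,R)+C_\eta\int_R|u_n-s|+C\int_{\partial R}|u_n-g|.$$
The left side tends to $e$ by Lemma 3. Since $s=\tilde u(x)$, we have $C_\eta\int_R|u-s|\le\eta|R|\le\eta\lambda(R)$ for large $k$. Letting $n\to\infty$ and using (10) gives (i).

**Diffuse points, (ii).** Choose $l\in\mathbb N$ and $\varphi\in C_c^\infty((0,l)^N;T_s)$ with
$$l^{-N}\int_{(0,l)^N}f(y,\xi+\nabla\varphi)\,dy\le H_s(\xi)+\eta.$$
Extend $\varphi$ periodically, and put
$$z_n=g+\varepsilon_n\varphi(\cdot/\varepsilon_n),\qquad v_n=\Pi(z_n).$$
For large $k$ and then large $n$, we have $|z_n-s|\le\min\{\eta,\delta\}$ on $R$. So $v_n$ is $M$-valued. Since $\nabla z_n=P_s\nabla z_n$ and $|D\Pi(z_n)-P_s|\le C\eta$, we also have $|\nabla v_n-\nabla z_n|\le C\eta|\nabla z_n|$. By (H2), (H3) and averaging of periodic functions,
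$$\limsup_nE_n(v_n,R)\le(1+C\eta)\lim_nE_n(z_n,R)\le(1+C\eta)(e+\eta|R|).$$
Finally, $|v_n-u|=|\Pi(z_n)-\Pi(u)|\le C|z_n-u|$, and $z_n\to g$ uniformly. So (9) gives the boundary estimate. ∎

## 6. Proof of the theorem

The assertions about the densities were proved in Lemmas 3 and 4. Fix $\varepsilon_n\to0$.

In the setting of Section 5, apply (F4) to the closures of the boxes of diameter at most $\eta$ given by Proposition 6. Their boundaries are $\lambda$-null. We obtain finitely many disjoint boxes $R^i\Subset\Omega$, each satisfying (i) and (ii), with
$$\operatorname{diam}R^i\le\eta,\qquad\lambda\Big(\Omega\setminus\bigcup_iR^i\Big)\le\eta\lambda(\Omega).\tag{12}$$

**Lower bound.** Let $u_n\to u$ in $L^1$ with $\liminf_n\mathcal F_{\varepsilon_n}(u_n)<\infty$. Pass to a subsequence along which the energies are finite and converge to this liminf, and along which $\sum_n\|u_n-u\|_{L^1}<\infty$. By (H2) and the closedness of $M$, we have $u\in BV(\Omega;M)$, so Section 5 applies. By (i), (12) and $\mu\le C\lambda$,
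$$\lim_n\mathcal F_{\varepsilon_n}(u_n)\ge\sum_i\liminf_nE_n(u_n,R^i)\ge\mu(\Omega)-C\eta\lambda(\Omega).$$
Let $\eta\to0$, and recall that $\mu(\Omega)=\mathcal F_{\rm hom}(u)$.

**Upper bound.** We may assume that $u\in BV(\Omega;M)$. Lemma 2(a) provides a sequence $u_n$ as required in Section 5, so the covering (12) is available. Let $w_n$ equal the map $v_n^i$ from (ii) in each $R^i$, and $u$ elsewhere. Then $w_n\in BV(\Omega;M)$. By (ii), (12), (H2) and (F2),
$$\limsup_nE_n(w_n,\Omega)\le\mu(\Omega)+C\eta\lambda(\Omega),\qquad\limsup_n|D^sw_n|(\Omega)\le C\eta\lambda(\Omega).$$

By (H2) and (ii), we also have $\limsup_n|D(v_n^i-u)|(R^i)\le C\lambda(R^i)$. Since $\operatorname{diam}R^i\le\eta$, the second inequality in (4) gives
$$\limsup_n\|w_n-u\|_{L^1}\le C\eta\lambda(\Omega).$$
Applying Lemma 2(a) to each $w_n$ on $\Omega$, we conclude that
$$\limsup_n\ \inf_{w\in W^{1,1}(\Omega;M)}\Big\{\|w-u\|_{L^1}+\big(\mathcal F_{\varepsilon_n}(w)-\mathcal F_{\rm hom}(u)\big)_+\Big\}\le C\eta\lambda(\Omega).$$
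The left side does not depend on $\eta$, so it is zero. Almost minimizers of these problems form a recovery sequence for $u$. ∎
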